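\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\thtp}{\Theta_2^p}
\newcommand{\sigp}{\Sigma_2^p}
\newcommand{\Max}{\mathrm{Max}}

\title{Membership in a Weak Saddle is Complete for the Second Level of the Polynomial Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{weak saddle} of a two-player game is a minimal pair of sets of actions
such that every action left out is weakly dominated by one that is kept, as
long as the opponent also stays in her set. We study the problem of deciding if
a given action lies in some weak saddle. Brandt, Brill, Fischer, and Hoffmann
(2011) proved this problem hard for $\thtp$, the class of parallel access to
NP, whereas the natural upper bound is $\sigp$.

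We show that the problem is $\sigp$-complete, even for zero-sum games with only
two payoff values. We also classify it, for each fixed number of voters, on the
majority games of elections. It is $\sigp$-complete if the number of voters is
even and at least $4$, and polynomial-time solvable otherwise. For very weak
saddles, where dominance does not require a strict inequality, the same
dichotomy holds with $\thtp$ in place of $\sigp$. The complexity of this variant
rises to $\sigp$ if the game need not be zero-sum, or if mixed strategies may
dominate.
\end{abstract}

\section{Introduction}

A zero-sum game does not always have a saddle point. The usual remedy is to let
the players randomize, which presupposes that they compare lotteries by expected
payoff. In the 1950s Shapley proposed a remedy that needs only ordinal
preferences \cite{Shapley64}. Each player selects a \emph{set} of actions, in
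such a way that every action she discards is dominated by one she keeps,
provided that her opponent also plays inside his set. A minimal pair of sets
with this property is called a saddle.

Each notion of dominance gives its own kind of saddle. Strict dominance gives a
solution that can be computed in polynomial time \cite{BBFH09}, but one that may
keep all actions even when the game has a saddle point. We are interested in the
finer notions. \emph{Very weak} dominance asks that the dominating action be
never worse, and \emph{weak} dominance asks in addition that it be sometimes
better.\footnote{We use the names of \cite{BBFH11}. Our very weak saddles are
called weak saddles in \cite{BBS16,Shapley64}, while our weak saddles are those
of \cite{BBFH09,BBFH11,DL96,DL01}.} One may also allow the dominating strategy
to be mixed, as proposed by Duggan and Le Breton \cite{DL01}. These solutions
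matter in social choice as well. An election defines a symmetric zero-sum game
in which each player names a candidate and the one preferred by a majority wins.
If there are no majority ties, the unique weak saddle of this game is given by
the minimal covering set \cite{DL96}.

In general a game may have many saddles, and the analogue of winner
determination is the \emph{membership problem}: does a given action lie in some
saddle? Brandt, Brill, Fischer, and Harrenstein \cite{BBFH09} gave a
polynomial-time algorithm for the weak saddle of a symmetric zero-sum game
without off-diagonal ties, and the first hardness results for general games.
Brandt, Brill, Fischer, and Hoffmann \cite{BBFH11} then showed that membership
in a weak saddle of a general two-player game is $\thtp$-hard. This left a gap,
since guessing a saddle and verifying its minimality only places the problem in
$\sigp$. For zero-sum games even the complexity of finding one saddle stayed
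open \cite{BB16,BBS16} until a very recent note of Brandt, Brill, and
Suksompong \cite{BBS26}. They prove this task NP-hard for win-lose games and for
symmetric games with ties, and also treat related decision problems, including
membership. To our knowledge, no lower bound above $\thtp$ was known for
membership under any of these notions, even in general games.

Our main result closes the gap: membership in a weak saddle is $\sigp$-complete,
already for win-lose zero-sum games (Theorem~\ref{thm:weak}). Thus, unless the
polynomial hierarchy collapses, not even polynomially many calls to a SAT solver
suffice to decide it. Together with Theorems~\ref{thm:variants}
and~\ref{thm:theta} we obtain the following table, in which every entry is a
completeness result.

\begin{center}
\begin{tabular}{l|cccc}
 & weak & mixed weak & very weak & mixed very weak\\ \hline
two-player games & $\sigp$ & $\sigp$ & $\sigp$ & $\sigp$\\
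zero-sum games & $\sigp$ & $\sigp$ & $\thtp$ & $\sigp$
\end{tabular}
\end{center}

The one exception is explained by the ordinal minimax theorem of \cite{BBS16},
which implies that all very weak saddles of a zero-sum game have the same size.
This entry overlaps in scope with \cite{BBS26}, and we claim no priority for it
on unrestricted zero-sum games. We prove it by a reduction that can be carried
out with four voters.

The main reduction uses the saturation technique of Eiter and Gottlob
\cite{EG93} and simulates monotone gates by dominance, as is done in the study
of iterated elimination (see \cite{Pauly16}). The difficulty lies in encoding a
free choice. In a zero-sum game, an action that detects a choice of the opponent
by doing well against it also gives the opponent a reason to choose differently.
We get around this by storing each choice in a cycle of actions that keep each
other in the saddle.

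We then ask how many voters are needed for the hardness to appear in an
election. Bachmeier et al.\ \cite{Bach19} studied this question for a number of
voting rules. For instance, determining a Slater winner is $\thtp$-complete for
seven voters \cite{Lampis22}, and even for three \cite{Mad26}. For weak and very
weak saddles we give a complete answer (Theorem~\ref{thm:voters}). Both
membership problems are as hard as in arbitrary zero-sum games for every even
number of voters from four on, and both are in P for every other number.

\section{Definitions and Preliminaries}

A two-player game has a finite set of rows and a finite set of columns, together
called actions. We write $p(u,y)$ for the rational payoff of the player who uses
$u$ when her opponent uses $y$, and extend $p$ linearly to mixed strategies.
Games are given by their payoff tables. A game is \emph{zero-sum} if
$p(u,y)+p(y,u)$ is constant (the value of the constant is irrelevant for
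dominance). It is \emph{win-lose} if in every cell one player gets $1$ and the
other gets $0$. In such a cell we say that the action that gets $1$ \emph{beats}
the other.

Let $u,v$ belong to one player and let $Y$ be a set of actions of the other. We
say that $u$ \emph{very weakly dominates} $v$ on $Y$ if $p(u,y)\ge p(v,y)$ for
all $y\in Y$, and that it \emph{weakly dominates} $v$ on $Y$ if moreover one of
these inequalities is strict. A pair $(X,Y)$ of non-empty sets of rows and
columns is \emph{(very) weakly stable} if every row outside $X$ is (very) weakly
dominated on $Y$ by a row of $X$, and every column outside $Y$ is (very) weakly
dominated on $X$ by a column of $Y$. A \emph{(very) weak saddle} is a (very)
weakly stable pair that is minimal under componentwise inclusion. The two
\emph{mixed} notions are obtained by allowing the dominating strategy to be any
probability distribution on $X$, respectively $Y$. When rows and columns have
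distinct names we identify $(X,Y)$ with $X\cup Y$.

If all payoffs are $0$ or $1$, each mixed notion coincides with the pure one.
Indeed, if a mixture dominates $v$ on $Y$, then every action in its support gets
$1$ wherever $v$ does in $Y$. If the mixture is strictly better against some
$y$, then so is one of these actions.

We will use the following part of the ordinal minimax theorem.

\begin{theorem}[\cite{BBS16}]\label{thm:bbs}
Any two very weak saddles of a zero-sum game have the same number of rows and
the same number of columns.
\end{theorem}

Our games are most easily described through an intermediate object. A
\emph{network} is a digraph whose vertex set $V$ is partitioned into layers
$V_0,V_1,V_2,V_3$, indexed modulo $4$, so that every arc goes from some $V_i$ to
$V_{i-1}$. If $(u,v)$ is an arc we say that $u$ \emph{reads} $v$. Each vertex
$v$ carries a non-empty set $L(v)$ of \emph{labels}, and no label is used in two
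layers. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbors of $v$. For
$S\subseteq V$, we say that $u$ \emph{covers} $v$ in $S$ if
\begin{equation}\label{eq:cover}
L(u)\subseteq L(v),\qquad N^+(v)\cap S\subseteq N^+(u)\cap S,\qquad
N^-(u)\cap S\subseteq N^-(v)\cap S.
\end{equation}
The covering is \emph{strict} if one of the three inclusions is proper. Covering
in $S$ is transitive and only relates vertices of the same layer. The set $S$ is
\emph{(strictly) closed} if every vertex outside $S$ is (strictly) covered in
$S$ by a vertex of $S$.

Networks will consist mostly of \emph{gates}. A gate is a vertex $v$ that reads
one or two vertices, called its inputs. It comes with one or two \emph{guards},
which are vertices of the same layer that no vertex reads.

\begin{itemize}
\item An \emph{OR gate} has one guard, which reads nothing. It is
\emph{triggered} by $S$ if $S$ contains one of its inputs. An OR gate with a
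single input is a \emph{relay}.
\item An \emph{AND gate} has two inputs and two guards. One guard reads the
first input but not the second, and the other reads the second but not the
first. Unless stated otherwise they read nothing else. The gate is triggered by
$S$ if $S$ contains both inputs.
\end{itemize}

Each guard has a single new label. The gate has the labels of its guards and one
more new label. These labels are used nowhere else.

\begin{lemma}\label{lem:gate}
Every closed set contains all guards. If $S$ contains the guards of a gate
$v\notin S$, then $v$ is covered in $S$ by a vertex of $S$ if and only if $v$ is
not triggered by $S$, and the covering is then strict.
\end{lemma}

\begin{proof}
By the first inclusion of (\ref{eq:cover}), a guard is covered by no other
vertex, and the only other vertices that can cover $v$ are its guards. For a
guard of $v$ the first inclusion is proper and the third is trivial. The second
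says that this guard reads all inputs of $v$ that lie in $S$. Some guard does so
exactly when $v$ is not triggered.
\end{proof}

A formula with binary $\wedge$ and $\vee$, whose leaves are vertices of a
network, can be \emph{attached} to the network as follows. We create a gate for
each connective, in any layer, and replace each wire by a path of one to four
new relays, choosing the length so that every arc goes to the preceding layer.
By adding relays we can place the output gate in any layer we like.

We now explain how labels are enforced in a game. Let $H$ be a game with
non-negative payoffs in which the two payoffs of each cell add up to at most
$1$. Suppose that each action $v$ has a set of labels
$L(v)\subseteq\{1,\ldots,m\}$. Set $t=m+4$ and $q=2t+1$. The game $\widehat H$
is obtained by adding rows $r_i$ and columns $c_i$ for $i\in\mathbb Z_q$, called
\emph{anchors}. Row $r_i$ beats $c_j$ if $j-i\in\{1,\ldots,t\}$, and otherwise
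$c_j$ beats $r_i$. An action $v$ of $H$ beats the anchors of the opponent whose
index is in
\[ I(v)=\{0,t,t+1\}\cup\big(\{1,\ldots,m\}\setminus L(v)\big), \]
and is beaten by the others. Note that $|I(v)|<t$.

\begin{lemma}\label{lem:anchors}
A pair $(X,Y)$ that is stable in $\widehat H$, in any of the four senses,
contains all anchors. If a mixed strategy very weakly dominates an action $v$ of
$H$ on the anchors of the opponent, then each $u$ in its support is an action of
$H$ with $L(u)\subseteq L(v)$.
\end{lemma}

\begin{proof}
The subgame on $X\times Y$ has a mixed Nash equilibrium $(\sigma,\tau)$
\cite{Nash51}. By stability no action outside the pair is a profitable
deviation, so this is an equilibrium of $\widehat H$. The uniform distribution
on anchor rows gets $t/q$ against each anchor column, and at least $(t+2)/q$
against any other column. The uniform distribution on anchor columns gets
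$(t+1)/q$ against each anchor row, and at least $(t+2)/q$ against any other row.
The two equilibrium payoffs add up to at most $1$. Hence they are exactly $t/q$
and $(t+1)/q$, both $\sigma$ and $\tau$ are supported on anchors, and both
uniform distributions are best responses.

It follows that every anchor is a best response. Comparing $r_{i-1}$ with $r_i$
gives $\tau(c_i)=\tau(c_{i+t})$, and comparing $c_i$ with $c_{i+1}$ gives
$\sigma(r_{i-t})=\sigma(r_i)$. Since $\gcd(t,q)=1$, both $\sigma$ and $\tau$ are
uniform on the anchors. This proves the first claim.

For the second claim, $u$ must beat all anchors with index in $I(v)$. Every
anchor is beaten by $t$ cyclically consecutive anchors, and any $t$ consecutive
residues include one of $0,t,t+1$. So $u$ is not an anchor, and
$I(v)\subseteq I(u)$ gives $L(u)\subseteq L(v)$.
\end{proof}

Given a network $G$, let $H_G$ be the win-lose game with rows $V_0\cup V_2$ and
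columns $V_1\cup V_3$ in which, for $u\in V_i$ and $v\in V_{i-1}$, the action
$u$ beats $v$ if it reads $v$, and $v$ beats $u$ otherwise.

\begin{lemma}\label{lem:winlose}
Let $K$ be the set of anchors of the win-lose game $\widehat H_G$. The very weak
saddles of this game are the sets $K\cup S$ where $S$ is a minimal closed set of
$G$. Its weak saddles are the sets $K\cup S$ where $S$ is a minimal strictly
closed set.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:anchors}, stable pairs have the form $K\cup S$, and only
vertices $u\in V_i$ can dominate a vertex $v\in V_i$. The three inclusions of
(\ref{eq:cover}) say that $u$ is at least as good as $v$ against the anchors,
against $S\cap V_{i-1}$, and against $S\cap V_{i+1}$, respectively. An inclusion
is proper exactly when one of the corresponding inequalities is strict.
\end{proof}

\subsection{Complexity}

The class $\sigp$ is $\mathrm{NP}^{\mathrm{NP}}$. Its subclass $\thtp$ consists
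of the problems decidable in polynomial time with one round of parallel queries
to an NP oracle. All our reductions are polynomial-time many-one reductions, and
they start from two problems. Deciding if a formula
$\exists x_1\ldots x_a\,\forall y_1\ldots y_b\ \psi$ is true, where $\psi$ is in
disjunctive normal form, is $\sigp$-complete \cite{Stock76,Wrath76}. Deciding if
the clique number of a graph is odd is $\thtp$-complete \cite{Wagner87}.

\begin{lemma}\label{lem:upper}
For each of the four kinds of saddles, the membership problem is in $\sigp$. For
very weak saddles of zero-sum games it is in $\thtp$.
\end{lemma}

\begin{proof}
Stability of a pair can be tested in polynomial time, using linear programming
for the mixed notions. So we can guess a stable pair containing the given action
$v$, and ask an NP oracle if it properly contains another stable pair.

In a zero-sum game, Theorem~\ref{thm:bbs} shows that the very weak saddles are
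the very weakly stable pairs of minimum size. For each $s$ we ask if there is
such a pair with at most $s$ actions, and if there is one that also contains
$v$. We accept if the least $s$ with a positive answer is the same for both
questions.
\end{proof}

\section{Reduction to Weak Saddles}

In this section we prove our main result. By Lemma~\ref{lem:winlose} it is
enough to build a network, and the one we build works as follows.

\begin{enumerate}
\item Each literal is represented by a \emph{ring} of four vertices, one in each
layer. Each of them forces the next, so a ring is entirely present or entirely
absent.
\item One vertex in the ring of a variable $z$ has a \emph{partner} with the
same labels. To discard this vertex we need something that breaks the tie
between the two, and the ring of $\bar z$ does this. So one of the two rings is
present.
\item Any vertex that reads the tied vertex would break the tie too. We make
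sure that its only reader lies in its own ring, so that using this reader brings
the tied vertex back.
\item A monotone circuit evaluates the formula on the rings that are present. If
its output $w$ is present, it forces the rings of all universal literals. The
resulting set is minimal only if no assignment to the universal variables avoids
$w$.
\end{enumerate}

\begin{theorem}\label{thm:weak}
Deciding if an action lies in some weak saddle is $\sigp$-complete, even for
win-lose games. The same holds for mixed weak saddles.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}, and the two notions coincide in
win-lose games. Let $\Phi=\exists x_1\ldots x_a\,\forall y_1\ldots y_b\ \psi$,
where we regard $\psi$ as a monotone formula in the literals. For every literal
$\ell$ we create a ring of vertices $\ell^0,\ell^1,\ell^2,\ell^3$, where
$\ell^i\in V_i$ reads $\ell^{i-1}$. We attach $\psi$, with $\ell^2$ standing for
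the literal $\ell$, and call its output gate $w\in V_1$. The ring vertices are
specified as follows.

\begin{enumerate}
\item For each variable $z$, existential or universal, the vertex $z^0$ is not a
gate. It has a partner $h_z\in V_0$, which reads only $\bar z^3$ and is read by
no vertex. The vertices $z^0$ and $h_z$ have the same single label, which is
used nowhere else.
\item For each literal $\ell$ of a universal variable we add a relay
$w_\ell\in V_2$ with input $w$. The vertex $\ell^3$ is an OR gate with inputs
$\ell^2$ and $w_\ell$.
\item All other ring vertices, including the vertices $\bar z^0$, are relays.
\end{enumerate}

Call a set $S$ \emph{consistent} if (i) it contains all guards and partners,
(ii) it contains every gate that it triggers, (iii) it contains each ring that
it meets, and (iv) for each variable $z$ it contains the ring of $z$ or the ring
of $\bar z$.

We first show that the strictly closed sets are exactly the consistent sets. The
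only other vertex that can cover $z^0$ is $h_z$, and vice versa. We have
\[ N^+(z^0)=\{z^3\},\quad N^-(z^0)=\{z^1\},\quad
N^+(h_z)=\{\bar z^3\},\quad N^-(h_z)=\emptyset. \]
Therefore $h_z$ strictly covers $z^0$ in $S$ if and only if
\begin{equation}\label{eq:tie}
z^3\notin S\quad\text{and}\quad(\bar z^3\in S\ \text{ or }\ z^1\in S).
\end{equation}

Suppose that $S$ is strictly closed. By Lemma~\ref{lem:gate} it contains all
guards and satisfies (ii). If $h_z\notin S$, then $z^0$ lies in $S$ and covers
$h_z$. But then $z^1\in S$ by (ii), and $z^1$ reads $z^0$ and not $h_z$, a
contradiction. This gives (i). By (\ref{eq:tie}), $z^3\in S$ implies $z^0\in S$.
Together with (ii) this shows that every ring vertex forces the next, which is
(iii). Finally, if the ring of $z$ is absent, then (\ref{eq:tie}) holds with
$z^1\notin S$. Hence $\bar z^3\in S$, which gives (iv).

Conversely, let $S$ be consistent. The gates outside $S$ are strictly covered by
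Lemma~\ref{lem:gate}. If $z^0\notin S$, then $z^3\notin S$ by (iii) and
$\bar z^3\in S$ by (iv), so (\ref{eq:tie}) holds. Thus $S$ is strictly closed.

It remains to show that $w$ lies in a minimal consistent set if and only if
$\Phi$ is true. For an assignment $\alpha$ to all variables, let $S(\alpha)$ be
the least set that satisfies (i)--(iii) and contains the rings of the literals
true under $\alpha$. This set is consistent, and by (iv) every consistent set
contains some $S(\alpha)$. The ring of an existential literal has no input from
outside, so it lies in $S(\alpha)$ only if the literal is true under $\alpha$.
The ring of a universal literal can be triggered from outside only through $w$.
Hence $w\in S(\alpha)$ if and only if $\alpha$ satisfies $\psi$, and in this
case $S(\alpha)$ contains the rings of all universal literals.

Suppose that $\Phi$ is true. Let $\xi$ be an assignment to the existential
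variables that witnesses this, let $\alpha$ extend $\xi$, and let $S$ be a
minimal consistent subset of $S(\alpha)$. Then $S$ contains some $S(\alpha')$,
and looking at the existential rings we see that $\alpha'$ also extends $\xi$.
So $\alpha'$ satisfies $\psi$ and $w\in S$.

Now suppose that a minimal consistent set $S$ contains $w$. By minimality
$S=S(\alpha)$ for some $\alpha$. Let $\alpha'$ be any assignment that agrees
with $\alpha$ on the existential variables. As $S$ contains all universal rings,
we have $S(\alpha')\subseteq S$, and minimality gives $S(\alpha')=S$. Thus
$w\in S(\alpha')$, so $\alpha'$ satisfies $\psi$. This shows that $\Phi$ is
true.

By Lemma~\ref{lem:winlose}, $\Phi$ is true if and only if $w$ lies in a weak
saddle of $\widehat H_G$, where $G$ is the network above. This game can be
constructed in polynomial time.
\end{proof}

\section{Reductions to Very Weak Saddles}

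Under very weak dominance ties need not be broken, so the partners of the
previous section no longer force a choice. We first show that they can be
replaced if the game need not be zero-sum, or if mixed strategies may dominate.
The second replacement uses a matching pennies subgame that is tied with another
solution. A game of this kind is used in \cite{BBS16} to show that the ordinal
minimax theorem fails for mixed dominance.

\begin{theorem}\label{thm:variants}
The membership problem is $\sigp$-complete for (a) very weak saddles of
two-player games with payoffs in $\{0,1\}$, and (b) mixed very weak saddles of
zero-sum games with payoffs in $\{0,\frac12,1\}$.
\end{theorem}

\begin{proof}
The upper bounds are given by Lemma~\ref{lem:upper}. We start from the network
of Theorem~\ref{thm:weak}. For each variable $z$ we delete $h_z$ and the guard
of $\bar z^0$, and we give $z^0$ and $\bar z^0$ the same single label, used
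nowhere else. Neither of them is now a gate. In each part we define a game $H$
and show that the stable pairs of $\widehat H$ are the sets $K\cup S$, where $K$
is the set of anchors and $S$ is consistent. The argument with the sets
$S(\alpha)$ then applies unchanged.

(a) The rows of $H$ are $V_0\cup V_2$ and the columns are $V_1\cup V_3$. We set
$p(u,v)=1$ if $u$ reads $v$, and $p(u,v)=0$ otherwise. The payoffs of each cell
add up to at most $1$, so Lemma~\ref{lem:anchors} applies. As in
Lemma~\ref{lem:winlose}, very weak dominance is now expressed by the first two
inclusions of (\ref{eq:cover}). Lemma~\ref{lem:gate} remains valid, since the
third inclusion played no role in its proof. A vertex $\ell^0\notin S$ is
dominated by a vertex of $S$ if and only if $\bar\ell^0\in S$ and
$\ell^3\notin S$. Together with the gates, these conditions say exactly that $S$
is consistent.

(b) For each literal $\ell$ of a variable $z$ we split $\ell^0$ into two
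vertices $\ell^0_+,\ell^0_-$, which keep its label and both read $\ell^3$. We
split $\ell^1$ into two relays $\ell^1_+,\ell^1_-$, each with its own guard,
where $\ell^1_s$ has input $\ell^0_s$. The input of $\ell^2$ is $\ell^1_+$.
Rings now have six vertices. Let $Q_z$ be the set of the four vertices of $V_0$
that belong to $z$, and let $Q'_z$ consist of the four relays that read them and
the guards of these relays. We obtain $H$ from the game $H_G$ of this network by
changing only the cells in $Q_z\times Q'_z$, for each $z$. There, $\ell^1_s$
beats $\ell^0_s$ and is beaten by $\ell^0_{-s}$, and in all the other cells both
players get $\frac12$.

By Lemma~\ref{lem:anchors} all guards lie in every stable pair, a gate can only
be dominated by a mixture of its guards, and a vertex of $Q_z$ only by a mixture
on $Q_z$. A gate can still be discarded exactly when it is not triggered. For
$\ell^1_s$ this holds because $\ell^0_s$ is the only action against which it
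does better than its guard. For the other gates it holds because they and their
guards have only payoffs $0$ and $1$.

Let $K\cup S$ be stable. Then (i) and (ii) hold. If $\ell^1_s\in S$ then
$\ell^0_{-s}\in S$, as no other vertex of $Q_z$ gets $1$ against $\ell^1_s$.
Similarly, if $\ell^3\in S$ then $S$ contains $\ell^0_+$ or $\ell^0_-$. With
(ii), this shows that each vertex of a ring forces all six, which is (iii).
Since $S$ must meet $Q_z$, we get (iv).

Conversely, let $S$ be consistent and let $\ell^0_s\notin S$. Then the ring of
$\ell$ is absent and that of $\bar\ell$ is present. We compare $\ell^0_s$ with
the uniform mixture of $\bar\ell^0_+$ and $\bar\ell^0_-$. They have the same
payoffs against the anchors. Both get $\frac12$ against $S\cap Q'_z$ and $1$
against $V_1\setminus Q'_z$. Against $S\cap V_3$ the action $\ell^0_s$ gets $0$.
So the mixture very weakly dominates $\ell^0_s$, and $K\cup S$ is stable.
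\end{proof}

We turn to the remaining entry of the table. Here we build one satisfiability
gadget for each possible clique size, and a last gadget that detects the parity
of the largest satisfiable one. With few voters in mind, we replace each
variable by a sequence of copies joined by implications, as in
\cite{Bach19,Lampis22}.

\begin{theorem}\label{thm:theta}
Deciding if an action of a zero-sum game lies in some very weak saddle is
$\thtp$-complete, even for win-lose games.
\end{theorem}

\begin{proof}
The upper bound is Lemma~\ref{lem:upper}. Consider a graph with $n\ge1$ vertices
and clique number $\omega$. For each $j\in\{1,\ldots,n+1\}$ we compute a
non-empty CNF formula $\phi_j$, with three literal occurrences per clause, that
is satisfiable if and only if $j\le\omega$.

The gadget of $\phi_j$ is built from \emph{classes}. A class is an ordered set
of vertices of $V_0$ that read nothing and have the same single label, used
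nowhere else. A \emph{conflict} is a pair of vertices from two classes. A
\emph{chain} is a sequence of classes, with a conflict between the last vertex
of each class and the first vertex of the next. We create the following.

\begin{enumerate}
\item For a clause with occurrences $o_1,o_2,o_3$, a chain of classes
$(o_1,e_1)$, $(e_2,o_2,e_3)$, $(e_4,o_3)$, where $e_1,\ldots,e_4$ are new
vertices.
\item For a variable with $s$ occurrences, a chain of classes
$(f_1,t_1),\ldots,(f_s,t_s)$. We number the occurrences so that the positive
ones come first.
\item For the $i$-th occurrence $o$ of a variable, a \emph{cross conflict},
which is $\{o,f_i\}$ if $o$ is positive and $\{o,t_i\}$ if it is negative.
\end{enumerate}

Each class has at least two vertices and takes part in exactly one cross
conflict. A \emph{selection} picks one vertex from every class. We claim that
$\phi_j$ is satisfiable if and only if some selection contains no conflict. A
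conflict-free selection must pick an occurrence in each clause. If it picks the
$i$-th occurrence of a variable and this occurrence is positive, then it picks
$t_i$, hence $t_{i+1},\ldots,t_s$, and hence no negative occurrence of that
variable. So all picked occurrences can be made true. Conversely, given a
satisfying assignment, pick all $t_i$ for true variables and all $f_i$ for false
ones. In each clause choose one true occurrence and pick $\{o_1,e_2,e_4\}$,
$\{e_1,o_2,e_4\}$, or $\{e_1,e_3,o_3\}$ accordingly.

For each conflict, say between vertices of the classes $B$ and $B'$, we add an
AND gate in $V_1$ with these two vertices as inputs. One of its guards reads all
of $B$ and the other all of $B'$. We then attach the disjunction of the gates of
the \emph{chain} conflicts, with output gate $a_j\in V_1$. The gates of cross
conflicts are read by no vertex. This completes the gadget of $\phi_j$.

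Next we add vertices $b_1,\ldots,b_{n+1}$ and $g$ to $V_2$. The vertex $b_j$
reads $a_j$, and $g$ has no arcs. For new labels $\mu,\nu$ we set $L(g)=\{\mu\}$
and $L(b_j)=\{\mu,\nu\}$. Every closed set contains $g$. If $a_j\notin S$ then
$g$ covers $b_j$, and if $a_j\in S$ then no other vertex covers $b_j$. So the
$b_j$ behave as relays with the common guard $g$. We add a second copy
$b'_1,\ldots,b'_{n+1},g'$, with labels $\mu',\nu'$, in which $b'_j$ also reads
$a_j$. Finally, we add to $V_3$ a vertex $d$ and a vertex $d_i$ for each even
$i\in\{2,\ldots,n\}$. They all have the same single new label, are read by no
vertex, and satisfy
\[ N^+(d)=\{b_1,\ldots,b_{n+1}\},\qquad
N^+(d_i)=\{b_{i+1},\ldots,b_{n+1},b'_1,\ldots,b'_{i+1}\}. \]

We will show that $d$ lies in a minimal closed set if and only if $\omega$ is
odd, which suffices by Lemma~\ref{lem:winlose}. By the same lemma and
Theorem~\ref{thm:bbs}, the minimal closed sets are the closed sets of minimum
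size. Let $S$ be one of them. We first prove that
\begin{equation}\label{eq:threshold}
b_j\in S\iff j>\omega\iff b'_j\in S.
\end{equation}

Let $j>\omega$, and suppose that $a_j\notin S$. By Lemma~\ref{lem:gate}, $S$
contains no chain conflict of $\phi_j$. Being closed, $S$ meets every class.
Pick a vertex of $S$ from each class of the gadget, avoiding the vertex in its
cross conflict whenever possible. Suppose that both vertices $u,u'$ of a cross
conflict are picked. Then its gate is in $S$, and $u$ is the only vertex of its
class in $S$. The gate reads $u$ and no other vertex of this class, so these
other vertices are not covered, which is impossible. Hence our selection is
conflict-free, although $\phi_j$ is unsatisfiable. We conclude that $a_j\in S$,
and therefore $b_j,b'_j\in S$.

Let $j\le\omega$. Remove $b_j$ and $b'_j$ from $S$, and replace the part of $S$
in the gadget of $\phi_j$ by its guards and a conflict-free selection. The new
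set is closed. Indeed, no gate of this gadget is triggered. Its guards read
whole classes, so each picked vertex covers the rest of its class. The absent
$b_i$ and $b'_i$ are covered by $g$ and $g'$. Removing $b_j,b'_j$ destroys no
covering among $d$ and the $d_i$, and the other gadgets are unaffected. Since
$S$ contained all guards and met every class, the new set would be smaller than
$S$ if $S$ contained $b_j$ or $b'_j$. This proves (\ref{eq:threshold}).

By (\ref{eq:threshold}), $d_i$ covers $d$ in $S$ if and only if $i\le\omega$,
and $d$ covers $d_i$ in $S$ if and only if $i<\omega$. Note that the presence of
$d$ or $d_i$ does not affect the covering of the $b_j,b'_j$ by $g,g'$. Suppose
that $\omega$ is even. Some $u\in S$ equals or covers $d_\omega$. Then $u\ne d$,
and $u$ covers $d$ and everything that $d$ covers. So $S\setminus\{d\}$ is
closed, which means that $d\notin S$. Suppose that $\omega$ is odd and
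$d\notin S$. Some $d_i\in S$ covers $d$, and $i<\omega$ because $i$ is even. So
$d$ covers $d_i$ as well, and exchanging $d_i$ for $d$ gives a closed set of
minimum size that contains $d$.
\end{proof}

\section{Hardness for $4$ Voters}

An election consists of $k$ voters, each with a linear ranking of the
candidates. Its \emph{majority digraph} has an arc $u\to v$ if more voters rank
$u$ above $v$ than $v$ above $u$. In the \emph{majority game} both players have
the candidates as actions, and $p(u,v)$ is $1$ if $u\to v$, is $-1$ if $v\to u$,
and is $0$ otherwise. This defines a game for every digraph without loops or
opposite arcs. By symmetry, a candidate is a row of some saddle if and only if
it is a column of some saddle.

The anchors of Lemma~\ref{lem:anchors} create many arcs, which makes them
ill-suited to small electorates. Our first step is to replace them with a sparse
structure. Given a network $G$ with vertex set $V$, we define a digraph $D_G$ by
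adding a directed cycle $c_0\to c_1\to c_2\to c_3\to c_0$ and two vertices
$\lambda,\lambda^*$ for each label $\lambda$. We add the arc
$\lambda^*\to\lambda$, the arcs $\lambda\to v$ for all $v$ with
$\lambda\in L(v)$, and one arc into $\lambda^*$ from either $c_0$ or $c_1$. The
next lemma holds for any choice of these last arcs.

\begin{lemma}\label{lem:sparse}
A vertex of $G$ lies in a very weak (respectively weak) saddle of the game of
$D_G$ if and only if it lies in a minimal closed (respectively strictly closed)
set of $G$.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be stable in either sense. Every vertex of $D_G$ has an in-neighbor.
An in-neighbor of $u\in X$ either lies in $Y$ or is dominated by a vertex of
$Y$, which is then an in-neighbor of $u$ too. So every vertex of $X$ has an
in-neighbor in $Y$, and vice versa. If $u\in X$ dominates $v$ on $Y$, then an
in-neighbor of $u$ in $Y$ must also be an in-neighbor of $v$. Hence a discarded
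vertex shares an in-neighbor with the vertex that dominates it.

The vertices $c_3$ and $\lambda$ share no in-neighbor with any other vertex, so
they lie in $X\cap Y$. Following unique in-neighbors, we get that $c_2,c_1,c_0$
and all $\lambda^*$ lie in $X\cap Y$ as well. No new vertex shares an
in-neighbor with a vertex of $V$, so vertices of $V$ are only dominated from
within $V$. When $Y$ contains all new vertices, $u\in V$ very weakly dominates
$v\in V$ on $Y$ exactly when it covers $v$ in $Y\cap V$, and weak dominance
corresponds to strict covering.

Let $E=V_0\cup V_2$ and $O=V_1\cup V_3$. Covering within $E$ depends only on
which vertices of $O$ are present, and vice versa. Therefore $(X,Y)$ is very
weakly (weakly) stable if and only if both sets contain all new vertices and
\[ (X\cap E)\cup(Y\cap O)\qquad\text{and}\qquad (Y\cap E)\cup(X\cap O) \]
are both closed (strictly closed). These two sets can be chosen independently,
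so saddles correspond to pairs of minimal such sets.
\end{proof}

As in \cite{Bach19,Lampis22}, we will use pairs of voters who agree on a
prescribed set of arcs and cancel out everywhere else. Call a set of arcs a
\emph{staircase} if no vertex is both a head and a tail, and the heads and the
tails can be ordered so that the out-neighbors of each tail form an interval of
heads, with both endpoints non-decreasing along the tails. These are
orientations of bipartite permutation graphs, and the following fact about them
is standard.

\begin{lemma}\label{lem:stair}
For every staircase on a set of candidates there are two rankings such that both
put $u$ above $v$ if and only if $(u,v)$ is an arc of the staircase.
\end{lemma}

\begin{proof}
From top to bottom, the first ranking lists the heads in increasing order and
the tails in increasing order, with each tail in the gap just above the first
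head of its interval. The second lists both in decreasing order, with each tail
in the gap just above the last head of its interval. The monotonicity of the
endpoints makes this possible. The rankings disagree on any two heads and on any
two tails. Both put a tail above the heads of its interval, and they disagree on
a tail and any other head. The remaining candidates go to the top of the first
ranking and, in reverse order, to the bottom of the second.
\end{proof}

A vertex-disjoint union of staircases is a staircase. A \emph{caterpillar} is a
path with pendant vertices. A caterpillar oriented so that no vertex is both a
head and a tail is a staircase: walk along the path, listing each path vertex
followed by its pendant vertices, and order the heads and the tails as they are
listed.

\begin{theorem}\label{thm:voters}
Fix $k\ge1$ and consider majority games of elections with $k$ voters. If $k$ is
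even and $k\ge4$, then membership in a weak saddle is $\sigp$-complete and
membership in a very weak saddle is $\thtp$-complete. For all other $k$ both
problems are in P.
\end{theorem}

\begin{proof}
We begin with hardness, the upper bounds being those of Lemma~\ref{lem:upper}.
Two opposite rankings do not change the majority digraph, so we may take $k=4$.
Let $G$ be the network of Theorem~\ref{thm:weak} or of Theorem~\ref{thm:theta}.
By Lemmas~\ref{lem:sparse} and~\ref{lem:stair}, it suffices to partition the
arcs of $D_G$ into two staircases.

Color $V_1\cup V_3$ red and $V_0\cup V_2$ blue, except that the gates of cross
conflicts and their guards are blue. All vertices that carry a label $\lambda$
have the same color. Give this color to $\lambda^*$ and the other color to
$\lambda$. Color the cycle alternately, and let the arc into $\lambda^*$ come
from whichever of $c_0,c_1$ has the color of $\lambda$. Each arc gets the color
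of its tail. The only arcs whose ends have equal colors go from the gates and
guards of cross conflicts to vertices of classes, and the latter have no
out-arcs. So no vertex is both a head and a tail in the same color. We check
that each connected component of each color is a staircase, going through the
possible heads.

\begin{enumerate}
\item The vertices outside $G$ have in-degree one, and the arcs entering them
form stars. The arcs entering $d$ and the $d_i$ also form a star.

\item The arcs from labels to an OR gate and its guard form a path
guard--label--gate, with one more label pendant at the gate. For an AND gate the
path is guard--label--gate--label--guard, again with a pendant label. For $z^0$
and its partner we have a path $h_z$--label--$z^0$. A vertex of out-degree one
that reads a gate or $z^0$ is a further pendant vertex. The only other readers
of these vertices are gates with two inputs. By construction both inputs are
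then relays, and each relay is an input of at most one such gate. So this reader
joins two paths at their ends. All these components are caterpillars.

\item The red arcs that enter the classes of a chain form one component. Order
its heads along the chain. The label of a class and the guards that read this
class have the class as their interval. The gate of a conflict has the last
vertex of one class and the first vertex of the next. Sorting these intervals
gives a staircase.

\item The blue arcs that enter classes form one component for each cross
conflict, since each class is in exactly one. After reordering the two classes
so that the conflicting vertices are adjacent, we argue as in the previous case.

\item For the remaining component order the heads as
$g,b_1,\ldots,b_{n+1},b'_1,\ldots,b'_{n+1},g'$ and the tails as
$\mu,\nu,d,d_2,d_4,\ldots,\nu',\mu'$. The out-neighborhoods are intervals with
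non-decreasing endpoints.
\end{enumerate}

Thus each color is a staircase, and the four rankings can be computed in
polynomial time.

If $k$ is odd, the majority digraph is a tournament. Then the two notions
coincide and there is a unique saddle \cite{BBS16,DL96}, which can be computed
in polynomial time \cite{BBFH09}.

Finally, let $k=2$. The majority relation is a strict partial order, which we
write as $>$, and we let $\Max$ be the set of its maximal elements. If $u>v$,
then $u$ is at least as good as $v$ against every action. A pair of single
actions is very weakly stable if and only if both are maximal. By
Theorem~\ref{thm:bbs}, the candidates that lie in a very weak saddle are
therefore those of $\Max$.

For weak saddles, let $U(Y)$ be the non-empty set of actions that no action
weakly dominates on $Y$. Since weak dominance on $Y$ is a strict partial order,
$(X,Y)$ is weakly stable if and only if $U(Y)\subseteq X$ and $U(X)\subseteq Y$.
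Let
\[ B(u)=\{y: u>y\}\cup\{y\in\Max: y\not>u\} \]
be the set of actions to which $u$ is a best response. Call a non-empty set $Y$
\emph{flat} if $Y\subseteq B(m)$ for some $m$. In this case
$U(Y)=\{u:Y\subseteq B(u)\}$, so passing to a larger flat set can only shrink
$U(Y)$.

We claim that in a weak saddle $(X,Y)$ both sets are flat and
$U(X),U(Y)\subseteq\Max$. If $x\in X$ is not maximal, then $Y$ contains a best
response $y$ to $x$, so $y>x$ and $y$ weakly dominates $x$ on $Y$. Hence
$U(Y)\subseteq\Max$, and likewise $U(X)\subseteq\Max$. Now take $m\in U(Y)$ and
let $Y'=Y\cap B(m)$, which contains $U(X)$. Each $x\in U(Y')$ has the same
payoffs as $m$ on $Y'$. The elements of $Y\setminus Y'$ are not maximal, and $m$
gets $0$ against them. If $x>y$ or $y>x$ for such an element $y$, then some
maximal element is above $y$ and at least $x$. It would weakly dominate $m$ on
$Y$, which is impossible. So $x$ has the same payoffs as $m$ on all of $Y$, and
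$x\in U(Y)\subseteq X$. Thus $(X,Y')$ is stable and $Y=Y'$ is flat. The same
holds for $X$.

Let $v$ be the given candidate. Every non-empty $Y\subseteq\Max$ has
$U(Y)\supseteq\Max$, with equality for $Y=\Max$. So $(\Max,\Max)$ is a saddle,
and we may assume that $v\notin\Max$. Let $A$ be the set of maximal elements
above $v$. Then $Y=A\cup\{v\}$ is flat with $U(Y)=A$, so $(Y,Y)$ is stable. If
$A\ne\Max$, no stable pair lies inside $(A,A)$, and so $v$ is in a saddle.

If $A=\Max$, we claim that $v$ is in a saddle if and only if
$(B(m)\setminus\{u\},\,B(u)\cup\{v\})$ is a weakly stable pair for some
candidates $m,u$. This can be tested in polynomial time. If the pair is stable,
then any saddle $(X,Y)$ inside it has $v\in Y$, as otherwise
$u\in U(Y)\subseteq X$. Conversely, let $(X,Y)$ be a saddle with $v\in Y$, and
choose $m$ with $X\subseteq B(m)$. The set $Y\setminus\{v\}$ contains $U(X)$ and
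is flat, so by minimality there is some $u\in U(Y\setminus\{v\})$ outside $X$.
Then $X\subseteq B(m)\setminus\{u\}$ and $Y\subseteq B(u)\cup\{v\}$. Both larger
sets are flat, the second because it lies in $B(m')$ for any maximal $m'\ge u$.
Hence they also form a stable pair.
\end{proof}

\end{document}
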